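\documentclass[reprint,nofootinbib,amsmath,amssymb,aps]{revtex4-2}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Fibonacci hierarchy of copycat states in the early stages of einselection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a system in a pure state starts to entangle with its environment, its density matrix acquires small eigenvalues whose eigenstates, the copycat states, appear fully formed. We determine the leading behavior of the entire spectrum, in any dimension and with both self Hamiltonians present. For a single coupling term we prove that, for almost every Hamiltonian, the number of eigenvalues growing as $t^{2w}$ is the $w$th Fibonacci number, until the smaller Hilbert space is exhausted. We give the coefficients, the limiting eigenstates, and the extension to any number of coupling terms. A dimension independent bound, valid at all times, shows that no Hamiltonian populates the spectrum faster. We also solve the nongeneric case of a harmonic oscillator in a superposition of $M$ coherent states. There the count is $\min(M,\lceil w/2\rceil)$ for a large random environment and $\min(M,\lfloor w/3\rfloor+1)$ for a bath of oscillators.
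\end{abstract}

\maketitle

\section{Introduction}

Decoherence turns a superposition into a mixture~\cite{Zurek,JoosZeh}. The eigenvalues of the system density matrix $\rho_s$ record how many alternatives the environment has begun to distinguish, and the eigenstates record which ones. It is natural to ask in what order they appear.

Baunach, Albrecht and Arrasmith~\cite{Copycat} took up this question in the adapted Caldeira-Leggett (ACL) model~\cite{ACL}. They found that the second eigenstate of $\rho_s$ emerges as a long lived mirror image of an initial two-packet state, and called this the copycat process. They derived the effect for a qubit and a qutrit undergoing pure dephasing, working to order $t^2$. For larger systems their evidence was numerical. The smaller eigenvalues started as even powers of time, but the powers and the corresponding eigenstates were left undetermined.

In this paper we determine them. For a bare interaction $A\otimes B$ there is one new eigenvalue at each order $t^2,t^4,t^6,\dots$. One might expect self Hamiltonians, which cannot entangle on their own, to leave this ladder intact. In fact they change it from the fifth eigenvalue onward, and the number of eigenvalues at each order then grows exponentially (Table~\ref{tab}). For example, a generic 30-dimensional system with a larger environment has a smallest eigenvalue of order $t^{14}$, where the ladder would give $t^{58}$.

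\begin{table}[b]
\caption{\label{tab}Number of eigenvalues of $\rho_s$ of order $t^{2w}$ for one coupling term, when the dimensions and the number of wavepackets are large enough.}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
$w$ & 0&1&2&3&4&5&6&7\\ \hline
No self Hamiltonians & 1&1&1&1&1&1&1&1\\
Generic self Hamiltonians & 1&1&1&2&3&5&8&13\\
Oscillator, random environment & 1&1&1&2&2&3&3&4\\
Oscillator, oscillator bath & 1&1&1&2&2&2&3&3
\end{tabular}
\end{ruledtabular}
\end{table}

The reason is simple to state. Each use of the interaction costs one power of $t$ in the amplitude. A time derivative of the coupling operator opens a new direction only if it occurs in both the system and the environment, so it costs two. The new directions at order $t^w$ are therefore labeled by the ways of writing $w$ as an ordered sum of odd numbers, and these are counted by the Fibonacci numbers.

Section~\ref{sec:form} sets out the model. In Sect.~\ref{sec:model} we compute the eigenvalues and eigenstates at every level and show that generically every level is filled. Section~\ref{sec:further} works out the first few levels, the stability of the copycat state, and the harmonic oscillator. Section~\ref{sec:beyond} gives a bound that holds at all times, and Sect.~\ref{sec:disc} compares our results with the literature. The oscillator proofs are in Appendix~\ref{app}.

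\section{\label{sec:form}Formalism}

\subsection{Basics}

We set $\hbar=1$ and consider
\begin{equation}\label{eq:H}
H=H_s\otimes 1+1\otimes H_e+\sum_{\mu=1}^{r}A_\mu\otimes B_\mu .
\end{equation}
All operators are Hermitian. They are bounded, except in Sect.~\ref{sec:osc} and the Appendix. The dimensions $N_s,N_e$ may be infinite unless we say otherwise. Every finite dimensional Hamiltonian has this form for some $r$. The ACL model has $r=1$, with $A$ the position operator. The qubit and qutrit models of~\cite{Copycat} have $H_s=0$ and $r=1$ and $2$ respectively.

The initial state is a product $\psi\otimes\phi$ of unit vectors, and $\Psi(t)$ is the state at time $t>0$. We list the eigenvalues of $\rho_s$ as $p_1\ge p_2\ge\cdots$, padded with zeros, and call the eigenstates $\psi_k$. We identify $\xi\otimes\eta$ with the matrix $\xi\eta^T$. Then $\rho_s=\Psi\Psi^\dagger$, and $\sqrt{p_k}$ is the $k$th singular value $\sigma_k(\Psi)$.

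\subsection{Words and their weights}

Let $A_\mu(s)=e^{iH_ss}A_\mu e^{-iH_ss}$ and $\dot A=i[H_s,A]$, and similarly for $B_\mu$ with $H_e$. For a string $\boldsymbol\mu=(\mu_1,\dots,\mu_n)$, define vectors $x$ and $y$ as Taylor coefficients:
\begin{align}
f^s_{\boldsymbol\mu}(s)&=A_{\mu_1}(s_1)\cdots A_{\mu_n}(s_n)\psi=\sum_a s^a\,x_{\boldsymbol\mu,a},\nonumber\\
f^e_{\boldsymbol\mu}(s)&=B_{\mu_1}(s_1)\cdots B_{\mu_n}(s_n)\phi=\sum_a s^a\,y_{\boldsymbol\mu,a}.\label{eq:f}
\end{align}
Here $a=(a_1,\dots,a_n)$ is a multi-index and $|a|=\sum_j a_j$. We call $\alpha=(\boldsymbol\mu,a)$ a \emph{word} and give it the \emph{weight}
\begin{equation}
w_\alpha=n+2|a|=\sum_{j=1}^n(2a_j+1).
\end{equation}
The empty word has weight zero and vectors $\psi$ and $\phi$. For $r=1$, the system vectors of weights $0$ through $4$ are
\begin{equation*}
\psi;\ \ A\psi;\ \ A^2\psi;\ \ A^3\psi,\dot A\psi;\ \ A^4\psi,\dot AA\psi,A\dot A\psi .
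\end{equation*}

Let $d_w$ be the number of words of weight $w$, and $D_w=d_0+\dots+d_w$. There are $r$ letters of each odd weight, so
\begin{equation}
\sum_w d_wz^w=\Big(1-\frac{rz}{1-z^2}\Big)^{-1}=\frac{1-z^2}{1-rz-z^2}.
\end{equation}
Dividing by $1-z$ gives
\begin{equation}\label{eq:D}
D_0=1,\quad D_1=r+1,\quad D_w=rD_{w-1}+D_{w-2}.
\end{equation}
For $r=1$ we get $d_w=F_w$ when $w\ge1$, and $D_w=F_{w+2}$, where $F_1=F_2=1$ are the first Fibonacci numbers.

\section{\label{sec:model}Modelling the full hierarchy}

\subsection{Setting up the expansion}

Passing to the interaction picture leaves the $p_k$ unchanged and moves the $\psi_k$ by $O(t)$. The Dyson series reads
\begin{equation}\label{eq:dyson}
\Psi_I(t)=\sum_{n\ge0}(-it)^n\sum_{\boldsymbol\mu}\int_{\Delta_n}f^s_{\boldsymbol\mu}(tu)\otimes f^e_{\boldsymbol\mu}(tu)\,du ,
\end{equation}
where the simplex $\Delta_n=\{1\ge u_1\ge\dots\ge u_n\ge0\}$ has volume $1/n!$.

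Apply Gram-Schmidt in $L^2(\Delta_n)$ to the monomials $u^a$, taken in order of nondecreasing degree. This gives a complete set of real orthonormal polynomials $L_a$, with $L_a$ orthogonal to all polynomials of degree below $|a|$. Parseval's identity splits each integral in Eq.~\eqref{eq:dyson} into product vectors, one for each word:
\begin{align}
\Psi_I(t)&=\sum_\alpha t^{w_\alpha}\,\xi_\alpha(t)\otimes\eta_\alpha(t),\label{eq:modes}\\
\xi_{\boldsymbol\mu,a}(t)&=(-i)^n\,t^{-|a|}\int_{\Delta_n} L_a(u)f^s_{\boldsymbol\mu}(tu)\,du,\nonumber\\
\eta_{\boldsymbol\mu,a}(t)&=t^{-|a|}\int_{\Delta_n} L_a(u)f^e_{\boldsymbol\mu}(tu)\,du .\nonumber
\end{align}
The sum converges absolutely, and the words of weight above $w$ contribute $O(t^{w+1})$ in total. Both facts follow from the direct estimate in Sect.~\ref{sec:beyond}.

Orthogonality removes all Taylor terms of degree below $|a|$. Hence $\xi_\alpha$ and $\eta_\alpha$ are analytic at $t=0$, with
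\begin{equation}\label{eq:lead}
\xi_{\boldsymbol\mu,a}(0)=(-i)^n\!\!\sum_{|b|=|a|}\!\!c_{ab}\,x_{\boldsymbol\mu,b},\quad
\eta_{\boldsymbol\mu,a}(0)=\!\!\sum_{|b|=|a|}\!\!c_{ab}\,y_{\boldsymbol\mu,b},
\end{equation}
where $c_{ab}=\int L_au^b\,du$. For each $n$ and each degree $m$, the matrix $c$ is triangular and invertible. The positive definite matrix
\begin{equation}
G^{n,m}=c^Tc
\end{equation}
is the Gram matrix of the degree $m$ monomials on $\Delta_n$ after all lower degrees have been projected out. It does not depend on the Hamiltonian. In particular $G^{n,0}=1/n!$ and $G^{1,1}=\int_0^1(u-\frac12)^2du=\frac1{12}$.

\subsection{Eigenvalues and eigenvectors of $\rho_s$}

Equation~\eqref{eq:modes} is not a Schmidt decomposition, because its vectors are not orthogonal. The following lemma makes the conversion one level at a time. It is a two-sided form of the Schur complement method of~\cite{UB}.

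\begin{lemma}\label{lem}
Let $w\ge1$ and
\[
\Psi(t)=\sum_{\alpha}t^{w_\alpha}\xi_\alpha(t)\otimes\eta_\alpha(t)+O(t^{w+1}),
\]
where the sum is finite, the $w_\alpha$ are integers in $[0,w]$, and all vectors lie within $O(t)$ of their values at $t=0$. Suppose that the $d$ vectors $\xi_\alpha(0)$ with $w_\alpha<w$ are linearly independent, and likewise the $\eta_\alpha(0)$. Let $\Pi^s,\Pi^e$ project orthogonally to their spans, and put
\[
\Omega=\sum_{w_\alpha=w}\Pi^s\xi_\alpha(0)\otimes\Pi^e\eta_\alpha(0).
\]
Then $\sigma_d(\Psi)\ge Ct^{w-1}$ for some $C>0$ and small $t$, and
\[
\sigma_{d+j}(\Psi)=t^w[\sigma_j(\Omega)+O(t)],\qquad j\ge1 .
\]
If $\sigma_j(\Omega)>0$, any corresponding left singular vector of $\Psi$ lies within $O(t)$ of the eigenspace of $\Omega\Omega^\dagger$ with eigenvalue $\sigma_j(\Omega)^2$.
\end{lemma}

\emph{Proof.} Write $\Psi=\Psi_<+R$, where $\Psi_<$ contains the terms with $w_\alpha<w$, so that $R=O(t^w)$. By independence, $\Psi_<$ has rank $d$, and its nonzero singular values are at least a constant times $t^{w-1}$. Split the target space into the range of $\Psi_<$ and its orthogonal complement, and the source space into the support and kernel of $\Psi_<$. The projectors onto these subspaces lie within $O(t)$ of their limits. In the resulting block form, $K=\Psi_<+R_{11}$ is invertible with $K^{-1}=O(t^{1-w})$, and
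\begin{equation*}
\Psi=\begin{pmatrix}1&0\\R_{21}K^{-1}&1\end{pmatrix}
\begin{pmatrix}K&0\\0&S\end{pmatrix}
\begin{pmatrix}1&K^{-1}R_{12}\\0&1\end{pmatrix}.
\end{equation*}
Here $S=R_{22}-R_{21}K^{-1}R_{12}=t^w[\Omega+O(t)]$. The outer factors are $1+O(t)$, so they change each singular value by a factor $1+O(t)$. This proves the claims about singular values.

Now let $\Psi v=\sigma u$ and $\Psi^\dagger u=\sigma v$, with unit vectors $u,v$ and $\sigma=\sigma_{d+j}(\Psi)$. The first block row gives $Kv_1=O(t^w)$, so $v_1=O(t)$. Likewise $u_1=O(t)$. The second block rows then give $\Omega v=\sigma_j(\Omega)u+O(t)$ and $\Omega^\dagger u=\sigma_j(\Omega)v+O(t)$. Thus $\Omega\Omega^\dagger u=\sigma_j(\Omega)^2u+O(t)$. Since $\Omega\Omega^\dagger$ has finite spectrum, the last claim follows. $\square$

Let $\Pi^s_w$ project orthogonally to all the $x_\alpha$ of weight below $w$, and define $\Pi^e_w$ likewise from the $y_\alpha$. By Eq.~\eqref{eq:lead}, the vectors $\xi_\alpha(0)$ of each weight are an invertible recombination of the $x_\alpha$ of that weight, and similarly in the environment. So for Eq.~\eqref{eq:modes} the matrix in the lemma is
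\begin{equation}\label{eq:Omega}
\Omega_w=\!\!\sum_{n+2m=w}\!\!(-i)^n\sum_{\boldsymbol\mu,a,b}G^{n,m}_{ab}\;
\Pi^s_wx_{\boldsymbol\mu,a}\otimes\Pi^e_wy_{\boldsymbol\mu,b},
\end{equation}
where $\boldsymbol\mu$ has length $n$ and $|a|=|b|=m$. We have shown the following.

\begin{result}\label{res1}
Let $w\ge1$. Suppose that the $x_\alpha$ of weight below $w$ are linearly independent, and likewise the $y_\alpha$. Let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $\Omega_w\Omega_w^\dagger$. Then
\begin{equation}
p_{D_{w-1}+j}(t)=t^{2w}[\lambda_j+O(t)],\qquad j\ge1 .
\end{equation}
If $\lambda_j>0$, the corresponding eigenstate of $\rho_s$ lies within $O(t)$ of the $\lambda_j$ eigenspace of $\Omega_w\Omega_w^\dagger$.
\end{result}

If independence extends to weight $w$, then $\Omega_w$ has rank $d_w$, because each $G^{n,m}$ is invertible. Exactly $d_w$ eigenvalues are then of order $t^{2w}$. Their eigenstates approach the span of the vectors $\Pi^s_wx_\alpha$ of weight $w$, a subspace that does not depend on the environment.

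\subsection{\label{sec:generic}Every level is filled}

It remains to show that the words stay independent for as long as the dimensions allow, and that the last, incomplete level has full rank. Let $N_s$ and $N_e$ be finite and $N=\min(N_s,N_e)\ge2$. Fix $\psi$ and $\phi$, choose $W$ with $D_{W-1}<N\le D_W$, and put $d=D_{W-1}$.

Let $X$ and $Y$ be the matrices whose columns are the $x_\alpha$ and $y_\alpha$ of weight below $W$. Let $R_W$ be the right side of Eq.~\eqref{eq:Omega} at $w=W$ with the projectors omitted. If $X$ and $Y$ have rank $d$, row and column operations show that
\begin{equation*}
Z=\begin{pmatrix}R_W&X\\Y^T&0\end{pmatrix}
\quad\text{has rank}\quad 2d+\rank\Omega_W .
\end{equation*}
We therefore need
\begin{equation}\label{eq:ranks}
\rank X=\rank Y=d,\qquad \rank Z\ge d+N .
\end{equation}

The entries of $X$, $Y$ and $Z$ are polynomials in the entries of $H_s,H_e,A_\mu,B_\mu$, with no complex conjugation. Conditions~\eqref{eq:ranks} say that certain minors are nonzero. A polynomial that vanishes on all Hermitian matrices vanishes on all complex matrices, since the former are a real form of the latter. It is thus enough to find \emph{one} example satisfying Eq.~\eqref{eq:ranks}, and it need not be Hermitian.

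Encode the word $(\boldsymbol\mu,b)$ as the string $h^{b_1}\mu_1\cdots h^{b_n}\mu_n$, where $h$ is an extra symbol. This identifies words with the strings that do not end in $h$. Let $\mathcal S$ consist of all such strings of weight below $W$, together with any $N-d$ of weight $W$. Deleting the leftmost symbol of a member of $\mathcal S$ gives another member.

Choose orthonormal system vectors $|\varsigma\rangle$ for $\varsigma\in\mathcal S$, with the empty string assigned to $\psi$. Set $|\varsigma\rangle=0$ for $\varsigma\notin\mathcal S$, and define
\begin{equation}\label{eq:shift}
A_\mu|\varsigma\rangle=|\mu\varsigma\rangle,\qquad iH_s|\varsigma\rangle=|h\varsigma\rangle ,
\end{equation}
with both operators zero on the orthogonal complement. Make the same construction in the environment.

Since $H_s\psi=0$, Eq.~\eqref{eq:f} becomes
\begin{align*}
f^s_{\boldsymbol\mu}(s)&=e^{iH_sv_1}A_{\mu_1}\cdots e^{iH_sv_n}A_{\mu_n}\psi\\
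&=\sum_b\frac{v^b}{b!}\,|h^{b_1}\mu_1\cdots h^{b_n}\mu_n\rangle ,
\end{align*}
where $v_1=s_1$ and $v_j=s_j-s_{j-1}$. The change of variables from $s$ to $v$ is real, linear and invertible. For each $\boldsymbol\mu$ and $m$, the $x_{\boldsymbol\mu,a}$ with $|a|=m$ are therefore obtained from the corresponding string vectors by a real invertible matrix $T$. The $y_{\boldsymbol\mu,a}$ are obtained by the same $T$.

It follows that $X$ and $Y$ have rank $d$. In the basis of the $N-d$ chosen strings of weight $W$, the matrix $\Omega_W$ is block diagonal. Each block is $(-i)^n$ times a principal submatrix of the positive definite matrix $T^TG^{n,m}T$. Hence $\rank\Omega_W=N-d$, and Eq.~\eqref{eq:ranks} holds. Applying Result~\ref{res1} at levels $1,\dots,W$ gives our main result.

\begin{result}\label{res2}
Fix $r$, finite dimensions $N_s,N_e$, and any $\psi,\phi$. For all Hermitian $(H_s,H_e,A_\mu,B_\mu)$ outside a proper algebraic subset, and hence with probability one under any density,
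\begin{equation}
p_k(t)=c_k\,t^{2w(k)}[1+O(t)],\qquad c_k>0,
\end{equation}
for every $k\le\min(N_s,N_e)$. Here $w(k)$ is the least $w$ with $D_w\ge k$. For $r=1$ and $w\geq1$, exactly $F_w$ eigenvalues are of order $t^{2w}$ whenever $F_{w+2}\le\min(N_s,N_e)$.
\end{result}

The environment is often started in an energy eigenstate~\cite{ACL}, and the result covers this case too. Our example has $H_e\phi=0$ and $\phi^\dagger H_e=0$, so the argument works within the matrices $H_e$ that have $\phi$ as an eigenvector. The rank conditions do not depend on the basis, so it also works within diagonal $H_e$ with $\phi$ a basis vector.

Suppose, finally, that one draws the matrices first and then takes $\phi$ to be the $j$th eigenvector of $H_e$. To show that failure has measure zero we may use independent Gaussian unitary ensembles. In the eigenbasis of $H_e$ the $B_\mu$ are still Gaussian and are independent of the spectrum, which has a density. This reduces the claim to the diagonal case.

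\section{\label{sec:further}Further perturbative analysis}

In this section $r=1$.

\subsection{The first five eigenstates}

Let $\pi_k$ be the monic orthogonal polynomials for the distribution of $A$ in the state $\psi$, and let $\chi^s_k=\|\pi_k(A)\psi\|^2$. Define $\chi^e_k$ in the same way from $B$ and $\phi$. Thus $\chi_1^s$ and $\chi_1^e$ are the variances. When these norms are nonzero, Result~\ref{res1} gives, at leading order,
\begin{align}
p_2&\simeq \chi^s_1\chi^e_1\,t^2, & \psi_2(0^+)&\propto(A-\langle A\rangle)\psi,\label{eq:p2}\\
p_3&\simeq \tfrac14\chi^s_2\chi^e_2\,t^4, & \psi_3(0^+)&\propto\pi_2(A)\psi .
\end{align}

For two narrow packets of probabilities $|a|^2$ and $|b|^2$, multiplication by $A-\langle A\rangle$ exchanges the probabilities. This is the mirror image found in~\cite{Copycat}. Equation~\eqref{eq:p2} gives its form for any number of packets of any width. We also see why a third eigenvalue of order $t^2$ was obtained in~\cite{Copycat} only after the ACL interaction had been split into independent pieces. It requires $r\ge2$.

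The self Hamiltonians first enter at the next level:
\begin{equation}
\Omega_3=\frac{i}{12}\,\big(\Pi^s_3\otimes\Pi^e_3\big)\big[\,2A^3\psi\otimes B^3\phi-\dot A\psi\otimes\dot B\phi\,\big].
\end{equation}
The two squared singular values of $\Omega_3$ are the coefficients of $t^6$ in $p_4$ and $p_5$.

Both self Hamiltonians are needed for this doubling. If $[H_s,A]=0$, then $f^s$ is constant and all terms with $a\ne0$ drop out of Eq.~\eqref{eq:modes}. Lemma~\ref{lem} then gives the ladder
\begin{equation}\label{eq:ladder}
p_{k+1}\simeq \chi^s_k\chi^e_k\,t^{2k}/(k!)^2,\qquad \psi_{k+1}(0^+)\propto\pi_k(A)\psi ,
\end{equation}
for any $H_e$, as long as $\chi^s_k\chi^e_k>0$.

\subsection{Continued evolution of the copycat state}

Assume $\chi_1^s\chi_1^e>0$ and write $\hat A=A-\langle A\rangle$ and $\hat B=B-\langle B\rangle$. Up to a constant, $H$ has the form~\eqref{eq:H} with coupling $\hat A\otimes\hat B$ and self Hamiltonians $\bar H_s=H_s+\langle B\rangle A$ and $\bar H_e=H_e+\langle A\rangle B$. In the corresponding interaction picture,
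\begin{align*}
\Psi_I&=\psi\otimes\phi-it\,\hat A\psi\otimes\hat B\phi+O(t^2),\\
\Pi^s_2\Psi_I&=-\tfrac{t^2}{2}\,\Pi^s_2\big[i\dot A\psi\otimes\hat B\phi+A^2\psi\otimes\hat B^2\phi\big]+O(t^3).
\end{align*}

By the first line, both reduced density matrices are constant up to $O(t^2)$. So are their leading eigenstates, and the second Schmidt vectors are therefore orthogonal to $\psi$ and $\phi$ up to $O(t^2)$. The second environment vector is $\phi_2=\hat B\phi/\|\hat B\phi\|+O(t)$. Contracting both lines with $\phi_2$ and returning to the Schr\"odinger picture gives
\begin{equation}\label{eq:drift}
\psi_2(t)\propto e^{-i\bar H_st}\Big[\hat A+\frac t2\,\Pi^s_2\big(\dot A-i\kappa A^2\big)\Big]\psi+O(t^2),
\end{equation}
where $\kappa=\langle\hat B^3\rangle/\langle\hat B^2\rangle$.

For a qubit $\Pi^s_2=0$, and only the mean field rotation survives. In a larger system the copycat state generally drifts linearly in time. However, if $H_s$, $A$ and $\psi$ are real in the position basis, the term of order $t$ in Eq.~\eqref{eq:drift} is purely imaginary. The profile $|\psi_2(q)|^2$ then changes only at order $t^2$, whatever the environment. This proves the transient stability of the copycat profile in the full ACL model for real initial states, such as the two-packet state of~\cite{ACL}.

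\subsection{\label{sec:osc}Oscillator cats}

A harmonic oscillator is far from generic, since $\ddot A=-A$ and $[A,\dot A]$ is a number. Take $H_s=(P^2+Q^2)/2$ and $A=Q$ on $L^2(\mathbb R)$, and let
\begin{equation}
\psi=\sum_{i=1}^M c_i|z_i\rangle
\end{equation}
be a superposition of $M$ distinct coherent states with nonzero amplitudes. Let $n_w$ be the number of eigenvalues for which $p_k/t^{2w}$ has a finite positive limit. In Appendix~\ref{app} we prove the following.

\begin{result}\label{res3}
(a) Let $W\ge1$ and $2+W(W-1)/2\le N_e<\infty$. For any $\phi$ and almost every Hermitian $H_e$ and $B$,
\begin{equation}
n_w=\min\big(M,\lceil w/2\rceil\big),\qquad 1\le w\le W .
\end{equation}
(b) Let $H_e=\sum_i\omega_ib_i^\dagger b_i$ and $B=\sum_i\gamma_i(b_i+b_i^\dagger)$, with finitely many modes, and let $\phi$ be the vacuum. If at least two distinct frequencies have $\gamma_i\neq0$, then
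\begin{equation}
n_w=\min\big(M,\lfloor w/3\rfloor+1\big),\qquad w\ge0 .
\end{equation}
\end{result}

Part (a) is the ACL model with an untruncated oscillator. With $N_e=600$, as in~\cite{ACL}, it covers $w\le35$. Part (b) is the original Caldeira-Leggett model~\cite{CL} with a finite bath at zero temperature. In both, the multiplicities saturate at the number of wavepackets. The two sequences agree for $M\le2$. For $M\ge3$ they first differ at order $t^{10}$.

\section{\label{sec:beyond}Beyond perturbation theory}

We now bound the tail of Eq.~\eqref{eq:modes} at all times, with no independence assumption. Let $E_s$ and $E_e$ be the widths of the spectra of $H_s$ and $H_e$. Shift these operators by constants so that their norms are $E_s/2$ and $E_e/2$.

Put $\tau_j=u_j-u_{j+1}$, with $u_0=1$ and $u_{n+1}=0$. Then
\begin{equation*}
e^{-iH_st}f^s_{\boldsymbol\mu}(tu)=e^{-it\tau_0H_s}A_{\mu_1}\cdots A_{\mu_n}e^{-it\tau_nH_s}\psi .
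\end{equation*}
The $\tau_j$ are nonnegative and sum to one. The $m$th derivative of the right side with respect to $t$ therefore has norm at most $\mathcal A(E_s/2)^m$, where $\mathcal A=\prod_j\|A_{\mu_j}\|$. Its Taylor coefficient of $t^l$ is a polynomial in $u$ of degree at most $l$.

So, at fixed $t$, the function $f^s_{\boldsymbol\mu}(tu)$ is uniformly within $\mathcal A(E_st/2)^m/m!$ of a polynomial in $u$ of degree below $m$. Bessel's inequality gives
\begin{equation*}
\sum_{|a|\ge m}\Big\|\int_{\Delta_n} L_a(u)f^s_{\boldsymbol\mu}(tu)\,du\Big\|^2\le\frac{\mathcal A^2}{n!}\,\frac{(E_st/2)^{2m}}{(m!)^2}.
\end{equation*}
The same holds in the environment. Let $g=\sum_\mu\|A_\mu\|\,\|B_\mu\|$. We apply Cauchy-Schwarz, sum over $\boldsymbol\mu$ of length $n$, and use $\binom{2m}{m}\le4^m$ to obtain
\begin{equation}\label{eq:tail}
\sum_{\boldsymbol\mu}\sum_{|a|\ge m}t^{w_\alpha}\|\xi_\alpha\|\,\|\eta_\alpha\|
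\le\frac{(gt)^n}{n!}\,\frac{(E_sE_et^2)^m}{(2m)!}.
\end{equation}

For each $n$, take the least $m\ge0$ with $n+2m>w$. The right sides of Eq.~\eqref{eq:tail} are then distinct terms in the binomial expansion of $\sum_{j>w}(\Lambda t)^j/j!$, where
\begin{equation}
\Lambda=g+\sqrt{E_sE_e}.
\end{equation}
This series therefore bounds the trace norm of the sum of all terms of weight above $w$. The remaining terms have total rank at most $D_w$. Weyl's inequality for singular values now gives the following.

\begin{result}\label{res4}
For every Hamiltonian~\eqref{eq:H}, every initial product state, every $w\ge0$ and every $t\ge0$,
\begin{equation}
\sum_{k>D_w}\sqrt{p_k(t)}\;\le\;\sum_{j>w}\frac{(\Lambda t)^j}{j!}\;\le\;e^{\Lambda t}\frac{(\Lambda t)^{w+1}}{(w+1)!}.
\end{equation}
\end{result}

The dimensions do not appear. By Result~\ref{res2}, $D_w$ cannot be replaced by any smaller integer, for any $w$ or $r$.

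Two extensions follow directly. First, Result~\ref{res4} holds for a mixed environment, since purifying it does not change $r$ or $\Lambda$. If $\phi$ is an eigenvector of the initial environment state with probability $\varpi>0$, then $\rho_s(t)$ dominates $\varpi$ times the density matrix obtained from $\phi$ alone. The exponents in Result~\ref{res2} therefore also hold for any fixed mixed environment state.

Second, take $\psi$ and $\phi$ to be maximally entangled with separate ancillas. Result~\ref{res4} then says that, in finite dimensions, $e^{-iHt}$ is a sum of $D_w$ product operators up to an error $O(t^{w+1})$. When $D_w\le\min(N_s,N_e)$, fewer generically cannot suffice. Acting on a product state, a shorter sum would contradict Result~\ref{res2}.

\section{\label{sec:disc}Discussion and conclusions}

The copycat state is the first member of a hierarchy. Its levels are labeled by words in the coupling operators and their time derivatives, and their sizes are fixed by the recursion~\eqref{eq:D}. This count is an upper bound for every bounded Hamiltonian and is attained by almost every one in each finite dimension.

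The order $t^2$ behavior has a long history. It goes back to K\"ubler and Zeh~\cite{KZ} and underlies the entanglement timescale of Yang and Cresswell~\cite{Yang,Cresswell}. Reference~\cite{Copycat} added the eigenstates for a qubit and a qutrit. The leading coefficients at this order are the level $w=1$ of Result~\ref{res1}, and we do not claim them as new.

The closest all-orders result we know comes from numerical analysis. For $H=A\otimes B$, the matrix $\rho_s$ is a weighted kernel matrix, and $t\to0$ is its flat limit. Barthelm\'e and Usevich~\cite{BU} found the eigenvalues and the orthogonal polynomial eigenvectors in that limit, so Eq.~\eqref{eq:ladder} with $H_e=0$ is essentially theirs. Their later work~\cite{UB} gives a general procedure for extracting asymptotic eigenvalues from a perturbed symmetric matrix. Such a procedure does not by itself say which exponents unitary evolution produces. That information comes here from Eq.~\eqref{eq:modes} and the example~\eqref{eq:shift}. Orthogonal polynomial expansions and graded counting are familiar from Magnus integrators~\cite{Magnus}, and shift operators on strings are a standard way to represent a free algebra.

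There is also a large literature on low rank approximation of dynamics. References~\cite{EO,Kim,Mackay} bound the Schmidt tail or the rank needed for a given accuracy. For extended systems those bounds are more useful than Result~\ref{res4}, whose constant grows with the spectral widths. References~\cite{VanDamme,Vanthilt} construct matrix product approximations of the propagator at any order in $t$, and Ref.~\cite{Chang} studies early time entanglement spectra of spin chains numerically. To our knowledge the exact count $D_w$, its attainment in every dimension, the coefficients~\eqref{eq:Omega} beyond the ladder, and the oscillator multiplicities have not appeared before.

Our results have limits. The constants in the $O(t)$ errors depend on the model and the level, and at fixed time we have proved only the upper bound. Structured Hamiltonians can fall below the generic count, as the oscillator does. In particular, Results~\ref{res1} and~\ref{res4} apply to the truncated oscillator simulated in~\cite{Copycat,ACL}, but we have not determined its full list of exponents. It would be interesting to find the corresponding sequence for a cut through a local spin chain.

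\appendix

\section{\label{app}The harmonic oscillator}

Here we prove Result~\ref{res3}. It is convenient to center the interaction picture at time $t/2$. With $H_0=H_s+H_e$, put
\begin{equation*}
V(t)=e^{iH_0t/2}e^{-iHt}e^{iH_0t/2}.
\end{equation*}
This is the interaction picture propagator from $-t/2$ to $t/2$. Let $\psi_t=e^{-iH_st/2}\psi$ and $\phi_t=e^{-iH_et/2}\phi$. Then $V(t)\,\psi_t\otimes\phi_t$ has the same singular values as $\Psi(t)$.

All unbounded operators below act on Schwartz vectors that depend smoothly on $t$. The remainder of a Dyson or Taylor expansion can be written as an integral in which a unitary acts last on such a vector. Finite expansions therefore have errors of the expected order.

We will show that in both cases, up to local unitaries and for any $W$, the state is a finite sum
\begin{equation}\label{eq:oscform}
\sum_{j,k}t^{\nu(j,k)}\,Q^jP^k\psi_t\otimes[\zeta_{jk}+O(t)]+O(t^{W+1}).
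\end{equation}
The weights are
\begin{align*}
\text{(a)}\quad&\nu(j,0)=j,\qquad \nu(j,k)=j+2k+1\ \ (k\ge1),\\
\text{(b)}\quad&\nu(j,k)=j+3k .
\end{align*}
We will also show that, under the stated hypotheses, the $\zeta_{jk}$ with $\nu\le W$ are linearly independent. First we explain why this suffices.

\subsection{Counting with $M$ packets}

Let $\hat a=(Q+iP)/\sqrt2$. The state $\psi_t$ is annihilated by $\prod_i(\hat a-z_ie^{-it/2})$. This expresses $P^M\psi_t$ through vectors $Q^jP^k\psi_t$ with $k<M$ and $j+k\le M$, with bounded coefficients. By induction on $k$, every $Q^jP^k\psi_t$ with $k\ge M$ is a bounded combination of vectors $Q^{j'}P^{k'}\psi_t$ with $k'<M$ and $j'+k'\le j+k$.

In both cases these inequalities imply $\nu(j',k')<\nu(j,k)$. The terms with $k\ge M$ can thus be absorbed into the $O(t)$ corrections in Eq.~\eqref{eq:oscform}.

The remaining vectors $Q^jP^k\psi$, with $k<M$, are linearly independent. Indeed, substituting $P=i(Q-\sqrt2\,\hat a)$ turns a nontrivial relation among them into
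\begin{equation*}
\sum_{k<M}R_k(Q)\,\hat a^k\psi=0,
\end{equation*}
with polynomials $R_k$ that are not all zero. Now $\langle q|z\rangle\propto e^{-q^2/2+\sqrt2zq}$, and distinct exponentials are independent over the polynomials. Hence $\sum_kR_k(q)z_i^k=0$ for every $i$. The Vandermonde determinant forces all $R_k$ to vanish, a contradiction.

Lemma~\ref{lem} now shows that $n_w$ is the number of pairs $(j,k)$ with $k<M$ and $\nu(j,k)=w$. In case (a) this is $1+\min(M-1,\lfloor(w-1)/2\rfloor)=\min(M,\lceil w/2\rceil)$. In case (b) it is $\min(M,\lfloor w/3\rfloor+1)$.

\subsection{Random environment}

The $n$th Dyson term is an integral over the shifted simplex $\Delta_n'=\{\frac12\ge u_1\ge\dots\ge u_n\ge-\frac12\}$. Substitute $Q(tu)=Q\cos tu+P\sin tu$ and move every $P$ to the right. A contribution to $Q^jP^k$ that uses $l$ commutators comes from Dyson order $j+k+2l$ and contains $k+l$ sines. It is therefore $O(t^{j+2k+3l})$.

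With $n=j+k$, the environment vector multiplying $Q^jP^k\psi_t$ is thus $(-i)^nt^{j+2k}$ times
\begin{equation*}
\int_{\Delta_n'}\mathrm e_k(u)\,B(tu_1)\cdots B(tu_n)\phi_t\,du+O(t^2),
\end{equation*}
where $\mathrm e_k$ is the $k$th elementary symmetric polynomial. For $k=0$ this gives $\zeta_{n0}=(-i)^nB^n\phi/n!$.

For $k\ge1$, the polynomial $\mathrm e_k$ is symmetric and integrates to zero over the cube, so it integrates to zero over $\Delta_n'$. This costs one more power of $t$ and gives Eq.~\eqref{eq:oscform} with
\begin{align*}
\zeta_{jk}&=(-i)^n\sum_{l=1}^nC_{kl}\,B^{l-1}\dot BB^{n-l}\phi,\\
C_{kl}&=\int_{\Delta_n'}\mathrm e_k(u)\,u_l\,du .
\end{align*}

We claim that the $n\times n$ matrix $(C_{kl})_{k,l\ge1}$ is invertible. For real $z$ with $|z|<2$, draw $n$ independent points with density $1+zu$ on $[-\frac12,\frac12]$ and arrange them in decreasing order. Their joint density is $n!\prod_j(1+zu_j)$, so the mean of the $l$th point is
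\begin{equation*}
m_l(z)=n!\sum_{k=0}^nC_{kl}z^k .
\end{equation*}
Put $m_0=\frac12$ and $m_{n+1}=-\frac12$. A point $q$ lies in the $l$th gap exactly when $l$ of the samples exceed it. Hence, for $0\le l\le n$,
\begin{equation*}
m_l-m_{l+1}=\binom nl\int_{-1/2}^{1/2}\mathcal F^{\,n-l}(1-\mathcal F)^l\,dq ,
\end{equation*}
where $\mathcal F=q+\frac12+\frac z2(q^2-\frac14)$ is the distribution function.

The integrands span all polynomials in $\mathcal F$ of degree at most $n$. So the span of $1,m_1,\dots,m_n$ contains $\int\mathcal F^{\,i}dq$ for $0\le i\le n$. That integral has degree exactly $i$ in $z$, because $\int(q^2-\frac14)^idq\ne0$. Therefore $1,m_1,\dots,m_n$ form a basis of the polynomials of degree at most $n$, which proves the claim.

The $\zeta_{jk}$ with $\nu\le W$ are thus independent whenever the $y_\alpha$ with $w_\alpha\le W$ and $|a|\le1$ are. The number of these words is
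\begin{equation*}
W+1+\tfrac12(W-1)(W-2)=2+\tfrac12W(W-1).
\end{equation*}
Their strings form a set closed under deleting the leftmost symbol. The construction~\eqref{eq:shift} on this set makes the $y_\alpha$ independent. By the polynomial argument of Sect.~\ref{sec:generic}, they are independent for almost every Hermitian $H_e$ and $B$.

\subsection{Oscillator bath}

Now $H$ is quadratic, so $V(t)$ is an analytic curve through the identity in the metaplectic group~\cite{Folland}. The space of quadratic Hamiltonians is the direct sum of four subspaces: system terms, bath terms, terms $QX$, and terms $PY$. Here $X$ and $Y$ are linear in the bath quadratures. By the inverse function theorem, for small $t$,
\begin{equation}\label{eq:factor}
V(t)=e^{-iS_s(t)}e^{-iS_e(t)}e^{-iQX(t)}e^{-iPY(t)},
\end{equation}
where $S_s$ and $S_e$ are local and all four coordinates are analytic in $t$.

The Magnus expansion~\cite{Magnus} gives
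\begin{align*}
i\log V={}&tQB+\frac{t^3}{24}\big(Q\ddot B-QB+2P\dot B\big)\\
&+\frac{it^3}{12}\,[QB,\,PB+Q\dot B]+O(t^4).
\end{align*}
The commutator equals $iB^2+Q^2[B,\dot B]$. This is a sum of local terms, because $[B,\dot B]$ is a number. Only one factor in Eq.~\eqref{eq:factor} has an exponent larger than $O(t^3)$, so the Baker-Campbell-Hausdorff corrections are $O(t^4)$. Matching terms gives
\begin{equation*}
X=tB+O(t^3),\qquad Y=\frac{t^3}{12}\dot B+O(t^4).
\end{equation*}

We discard the two local factors and expand the other two exponentials. The result is Eq.~\eqref{eq:oscform} with
\begin{equation*}
\zeta_{jk}=\frac{(-i)^{j+k}}{12^k\,j!\,k!}\,B^j\dot B^k\phi .
\end{equation*}
The component of $B^j\dot B^k\phi$ with the most quanta is
\begin{equation*}
\Big(\sum_l\gamma_lb_l^\dagger\Big)^j\Big(i\sum_l\omega_l\gamma_lb_l^\dagger\Big)^k\phi .
\end{equation*}
The two creation operators are linearly independent when two distinct frequencies are coupled. These components are then independent, and so are the $\zeta_{jk}$. This completes the proof.

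\end{document}
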